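\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\pf{\noindent \emph{Proof.}\ }
\def\qed{{\quad\rule{1mm}{3mm}\,}\medskip}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Aut}{{\rm Aut}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{pro}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}\newtheorem{Rem}{Remark}

\setlist[description]{font=\normalfont}

\begin{document}

\title{Limit Theorems for Patterns of Any Height\\ in Ranked Tree-Child Networks}
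\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limit law of the number of occurrences of every fringe pattern in a uniformly random ranked tree-child network. Fuchs, Liu and Yu (2024) treated the patterns of height at most $2$ and conjectured that the limit is always normal, Poisson or degenerate. We show that this conjecture fails for four patterns of height $3$, and we prove that it becomes true for all patterns when ``Poisson'' is replaced by ``compound Poisson''. The three cases are distinguished by the number of independent cycles of the pattern. We also characterize the patterns with a Poisson limit, give a product formula for the mean, obtain sharp rates of convergence, and find the joint limit law of any finite set of patterns.
\end{abstract}

\vspace*{0.25cm}{\it Keywords:} Phylogenetic network, ranked tree-child network, fringe pattern, compound Poisson law, central limit theorem, Stein's method.

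\vspace*{0.25cm}{\it Mathematics subject classification (2020):} 05C20, 60C05, 60F05, 92D15.

\section{Introduction}

Pattern counts are among the basic statistics used to compare random models of evolution. For {\it phylogenetic trees}, their behavior is well understood: under the standard models, the number of occurrences of a fixed pattern on the fringe is asymptotically normal; see \cite{ChFu,KeSt}. Much less is known for {\it phylogenetic networks}, where lineages may also merge; see the survey \cite{Bi}.

A class of networks for which such questions have become accessible is that of {\it ranked tree-child networks}, introduced by Bienvenu, Lambert and Steel \cite{BiLaSt}. For this class, Fuchs, Liu and Yu \cite{FuLiYu} found the limit laws of all patterns with at most two events and proposed a classification of all other patterns. The purpose of this paper is to settle their conjecture. It turns out to need a correction, and we prove the corrected statement in full.

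We begin with the definitions. A {\it branching event} has one incoming and two outgoing lineages. A {\it reticulation event} has two incoming and three outgoing lineages: a {\it middle lineage} and two {\it side lineages}, each of which continues one of the incoming lineages; see Figure~\ref{fig}-(a).

\begin{Def}
A configuration of height $h$ is obtained from $k$ initial lineages by attaching $h$ events, one after the other, to lineages which are external at that moment, in such a way that every initial lineage is used. Its events are ranked in the order of attachment. Its graph has the events as vertices, one edge for each lineage joining two events, and one loop at each branching event. A pattern is a configuration with $h\geq 1$ whose graph is connected.
\end{Def}

A configuration has $m=k+h$ external lineages; we write $h(F),k(F),m(F)$ when the configuration $F$ needs to be specified. Isomorphisms are bijections of events and lineages which preserve the ranks, the incidences, the middle lineages and the pairing of side lineages with incoming lineages. (Thus, left and right are not distinguished.) We identify isomorphic configurations and denote the automorphism group of $F$ by $\Aut(F)$.

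A {\it ranked tree-child network} with $n$ leaves is a configuration with one initial lineage whose $n$ external lineages, the {\it leaves}, are labeled by $1,\ldots,n$. The usual description as a directed acyclic graph is recovered by reading a branching event as a tree node and a reticulation event as a reticulation node with its two parents. We denote by $\cN_n$ a network chosen uniformly at random among those with $n$ leaves.

\begin{Def}
A set $S$ of events of a configuration is closed if every event entered by an outgoing lineage of an event of $S$ belongs to $S$. A closed set, with its lineages and the induced ranking, is again a configuration. If it is isomorphic to $F$, it is called an occurrence of $F$.
\end{Def}

Let $X_n(F)$ be the number of occurrences of $F$ in $\cN_n$. As in \cite{FuLiYu}, different occurrences may overlap.

The two patterns of height $1$ are the {\it cherry} (a branching event) and the {\it trident} (a reticulation event). It was proved in \cite{BiLaSt} that the number of cherries converges to ${\rm Poisson}(1/4)$ and that the number of tridents satisfies a law of large numbers. In \cite{FuLiYu}, the latter was strengthened to a central limit theorem, and the nine patterns of height $2$ were classified: two are {\it normal}, five are {\it Poisson}, and two are {\it degenerate}, meaning that their count tends to $0$. Two patterns of height $3$ were treated as well. These results led to the following conjecture, in which a single lineage is counted as normal.

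\begin{conj}[Fuchs, Liu and Yu; \cite{FuLiYu}]\label{conj}
Remove the last event from a pattern $F$.
\begin{itemize}
\item[(a)] If one connected part remains, then $F$ is Poisson when this part is normal, and degenerate otherwise.
\item[(b)] If two parts remain, then $F$ is normal when both are normal, Poisson when one is normal and the other is Poisson, and degenerate otherwise.
\end{itemize}
\end{conj}

This recursion can be expressed by a single number. We define the {\it excess} of a pattern by
\[
d:=h-k+1.
\]
The graph of a pattern has $h$ vertices and $2h-k$ edges, so $d\geq 0$ is its number of independent cycles. (Loops and double edges count as cycles.) In case (a), the last event increases the excess by $1$; in case (b), the excesses of the two parts add up. So Conjecture~\ref{conj} says that a pattern is normal if $d=0$, Poisson if $d=1$ and degenerate if $d\geq 2$.

Our first result shows that the excess does determine the order of the mean. For a configuration $F$, let $k_j$ be the number of initial lineages used by its first $j$ events and set
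\begin{equation}\label{lambda}
\lambda(F):=\frac{1}{\vert\Aut(F)\vert}\prod_{j=1}^{h}\frac{2}{3k_j+j}.
\end{equation}

\begin{thm}\label{thm-mean}
For every pattern $F$ of excess $d$, we have $\E(X_n(F))=\lambda(F)n^{1-d}+\cO(n^{-d})$.
\end{thm}

We state the limit laws for a finite set $\cF$ of patterns with a common excess. This covers a single pattern. It also covers a pattern whose ranks are disregarded, by taking for $\cF$ the set of its rankings.

For excess $1$, the limit is described as follows. Let $o(F,G)$ be the number of occurrences of $F$ in $G$. Let $\cG=\cG(\cF)$ be the set of patterns of excess $1$ which are unions of occurrences of members of $\cF$. Define rational numbers $\nu(G)$ by the linear system
\begin{equation}\label{nu}
\lambda(G)=\sum_{G'\in\cG}o(G,G')\nu(G'),\qquad (G\in\cG),
\end{equation}
which is triangular with unit diagonal when $\cG$ is ordered by height. We will see that $\cG$ is finite and that $\nu(G)\geq 0$. Let $Z(G)$, $G\in\cG$, be independent Poisson random variables with means $\nu(G)$, and set
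\begin{equation}\label{limit}
X(F):=\sum_{G\in\cG}o(F,G)Z(G),\qquad (F\in\cF).
\end{equation}

\begin{thm}\label{thm-main}
Let $\cF$ be a finite, non-empty set of patterns of excess $d$. Set $X_n:=\sum_{F\in\cF}X_n(F)$ and $\lambda:=\sum_{F\in\cF}\lambda(F)$. Then, as $n\rightarrow\infty$, the following holds.
\begin{description}
\item[(A)] If $d\geq 2$, then $X_n\stackrel{L_1}{\longrightarrow}0$ and $\PP(X_n>0)=\Theta(n^{1-d})$.
\item[(B)] If $d=1$, then $X_n$ converges to the compound Poisson variable $X:=\sum_{F\in\cF}X(F)$, which has mean $\lambda$. In total variation distance,
\[
d_{\rm TV}(X_n,X)=\cO(n^{-1}).
\]
The law of $X$ is Poisson if and only if no pattern of excess $1$ contains two different occurrences of members of $\cF$.
\item[(C)] If $d=0$, then $\Var(X_n)=\sigma^2n+\cO(1)$ for a rational number $\sigma^2>0$, and
\[
\sup_{x\in{\mathbb R}}\left\vert\PP\left(\frac{X_n-\lambda n}{\sigma\sqrt{n}}\leq x\right)-\PP(N(0,1)\leq x)\right\vert=\Theta(n^{-1/2}).
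\]
Moreover, uniformly in $j\in{\mathbb Z}$,
\begin{equation}\label{llt}
\PP(X_n=j)=\frac{1}{\sigma\sqrt{2\pi n}}\exp\left(-\frac{(j-\lambda n)^2}{2\sigma^2n}\right)+\cO(n^{-3/4}).
\end{equation}
\end{description}
\end{thm}

The rate in (B) cannot be improved in general; see Remark~\ref{rem-sharp}. For a single pattern, the condition in (B) can be read off directly from the pattern.

\begin{Def}\label{def-switch}
A reticulation event $e$ of a pattern of excess $1$ is called a switch if
\begin{itemize}
\item[(i)] exactly one of its incoming lineages is initial;
\item[(ii)] cutting the other incoming lineage disconnects the pattern, and the part containing $e$ has excess $1$;
\item[(iii)] its side lineages are either both external, or both enter the same event, whose side lineages are both external.
\end{itemize}
\end{Def}

\begin{thm}\label{thm-switch}
Let $F$ be a pattern of excess $1$. The limit law of $X_n(F)$ is Poisson if and only if $F$ has no switch.
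\end{thm}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\draw (0.5,3)--(0.5,1.6) (0,0)--(0,1.6)--(1,1.6)--(1,0);
\draw (2,3)--(2,0) (3.2,3)--(3.2,0) (2,1.6)--(3.2,1.6) (2.6,1.6)--(2.6,0);
\node at (1.6,-0.6) {(a)};
\begin{scope}[xshift=5.7cm]
\draw (0,3)--(0,0) (1,3)--(1,0) (3,3)--(3,0) (0,2.4)--(1,2.4) (0.5,2.4)--(0.5,0);
\draw (1,1.3)--(3,1.3) (2,1.3)--(2,0.7) (1.6,0)--(1.6,0.7)--(2.4,0.7)--(2.4,0);
\node[above] at (0.5,2.4) {$f$};
\node[above] at (2,1.3) {$e$};
\node at (1.5,-0.6) {(b)};
\end{scope}
\begin{scope}[xshift=11.2cm]
\draw (0,3)--(0,0) (1,3)--(1,0) (3,3)--(3,0) (4,3)--(4,0) (0,2.4)--(1,2.4) (0.5,2.4)--(0.5,0);
\draw (3,1.9)--(4,1.9) (3.5,1.9)--(3.5,0);
\draw (1,1.3)--(3,1.3) (2,1.3)--(2,0.7) (1.6,0)--(1.6,0.7)--(2.4,0.7)--(2.4,0);
\node[above] at (0.5,2.4) {$f$};
\node[above] at (3.5,1.9) {$f'$};
\node[above] at (2,1.3) {$e$};
\node at (2,-0.6) {(c)};
\end{scope}
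\end{tikzpicture}
\caption{(a) A branching event and a reticulation event; (b) A counterexample to Conjecture~\ref{conj}, with switch $e$; (c) A pattern of excess $1$ containing two occurrences of the pattern from (b).}\label{fig}
\end{figure}

\begin{cor}\label{cor-counter}
Conjecture~\ref{conj} is false. It fails for exactly four patterns of height at most $3$. For the one in Figure~\ref{fig}-(b), we have
\[
X_n(F)\stackrel{d}{\longrightarrow}Z_1+2Z_2,\qquad(n\rightarrow\infty),
\]
where $Z_1$ and $Z_2$ are independent Poisson variables with means $59/16170$ and $1/2940$.
\end{cor}

Our last result concerns joint laws. For a finite set $\cT$ of patterns of excess $0$, put
\[
W_n:=\left(\frac{X_n(F)-\lambda(F)n}{\sqrt{n}}\right)_{F\in\cT}.
\]

\begin{thm}\label{thm-joint}
Let $\cT$ and $\cF$ be finite sets of patterns of excess $0$ and $1$, respectively. Then,
\[
\big(W_n,(X_n(F))_{F\in\cF}\big)\stackrel{d}{\longrightarrow}\big(N({\bf 0},\Sigma),(X(F))_{F\in\cF}\big),\qquad(n\rightarrow\infty),
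\]
where $\Sigma$ is a positive definite matrix with rational entries and the normal vector is independent of $(X(F))_{F\in\cF}$.
\end{thm}

We end the introduction with an outline of the paper. The proofs in \cite{BiLaSt,FuLiYu} compute all moments from a Markov chain which is set up separately for each pattern. We keep the forward construction of \cite{BiLaSt} and the type of recurrence used in both papers, but we need the recurrence only for means; this is done in Section~\ref{sec-mom}. The limit laws are then obtained by Stein's method, whose Poisson version is advocated for networks in \cite{Bi}. In Section~\ref{sec-one}, we group overlapping occurrences into clusters, a standard step in Poisson approximation (see \cite{ArGoGo}), and count the clusters by an exact identity for the deletion of an occurrence. In Section~\ref{sec-zero}, we bound the variance from below by a local modification of the network and apply a Berry--Esseen bound of Lachi\`eze-Rey and Peccati \cite{LaPe}, which builds on work of Chatterjee \cite{Ch}. Section~\ref{sec-con} contains some closing remarks.

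\section{Moments of Pattern Counts}\label{sec-mom}

In this section, we prove Theorem~\ref{thm-mean} and collect the estimates needed later. Throughout the paper, $n$ is large, implied constants may depend on the patterns under consideration, and $x^{\underline{r}}:=x(x-1)\cdots(x-r+1)$.

We use the forward construction of \cite{BiLaSt} in the following form. Let $\xi_t=(U_t,V_t)$, $2\leq t\leq n$, be independent, with $\xi_t$ uniform on $\{1,\ldots,t-1\}^2$. We call $\xi=(\xi_t)_t$ the {\it code}. Start with one lineage, numbered $1$. Before step $t$, the external lineages are numbered $1,\ldots,t-1$. If $U_t=V_t$, attach a branching event to lineage $U_t$ and number its outgoing lineages $U_t$ and $t$. Otherwise, attach a reticulation event to $U_t$ and $V_t$; the side lineages keep these numbers and the middle lineage gets the number $t$. The event created in step $t$ is called event $t$. The lineages with number $v$ form {\it line} $v$, and we say that event $t$ {\it touches} the lines $U_t$, $V_t$ and $t$.

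Every network arises from exactly $2^{n-1}$ pairs consisting of a code and a labeling of the leaves, since there are two choices at each event. So, with a uniform labeling, the construction produces $\cN_n$, and the number of networks is
\begin{equation}\label{rn}
r_n=\frac{n!\,(n-1)!^2}{2^{n-1}};
\end{equation}
see \cite{BiLaSt}. The construction also couples $\cN_n$ and $\cN_{n+1}$.

Let $\xi'$ be an independent copy of $\xi$. For a function $Y$ of the code, let $\Delta_tY$ be $Y(\xi)$ minus the value of $Y$ after $\xi_t$ has been replaced by $\xi'_t$. We will use the inequalities
\begin{equation}\label{ES}
\Var(Y)\leq\frac12\sum_t\E\big((\Delta_tY)^2\big),\qquad \vert\Cov(Y,Y')\vert\leq\sum_t\Vert\Delta_tY\Vert_{\infty}\,\E\vert\Delta_tY'\vert.
\end{equation}
The first is the Efron--Stein inequality, which holds for any function of independent variables; see \cite{BoLuMa}. The second follows by writing $Y-\E(Y)$ as the sum of the martingale differences $\E(\Delta_tY\,\vert\,\xi_2,\ldots,\xi_t)$, and likewise for $Y'$.

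Every event has at most five neighbors in the graph of a network. Hence, {\it the number of connected sets of bounded size which contain a given event is bounded}. This will be used repeatedly.

\begin{lmm}\label{lem-local}
Let $F$ be a pattern and let the codes $\xi$ and $\eta$ differ only in coordinate $t$. If $S$ is an occurrence of $F$ for $\xi$ but not for $\eta$, then either $t\in S$, or $t>\min S$ and an entry of $\eta_t$ is one of the $m(F)$ lines touched by $S$. Consequently, $\Delta_tX_n(F)=\cO(1)$ uniformly, and $\Var(X_n(F))=\cO(n)$.
\end{lmm}

\pf A set $S$ is closed if and only if no event outside $S$ touches a line which is touched by an earlier event of $S$. The isomorphism type of a closed set is determined by $(\xi_s)_{s\in S}$. So, if $t\notin S$, then $S$ is not closed for $\eta$, and the event responsible for this must be $t$. This gives the first claim.

A closed set which touches a line contains the last event touching this line. Thus, $S$ contains one of at most three events which do not depend on $S$, and there are $\cO(1)$ such sets $S$. Exchanging $\xi$ and $\eta$ gives the bound for $\Delta_tX_n(F)$, and (\ref{ES}) gives the one for the variance.\qed

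The next result contains Theorem~\ref{thm-mean}. It is important that $F$ need not be connected.

\begin{pro}\label{pro-mean}
Let $F$ be a configuration with $h\geq 1$ events and $k$ initial lineages.
\begin{itemize}
\item[(a)] For large $n$, the mean $\E(X_n(F))$ is a rational function of $n$ with rational coefficients, and
\[
\E(X_n(F))=\lambda(F)n^{k-h}+\cO(n^{k-h-1}).
\]
\item[(b)] The expected number of occurrences of $F$ in $\cN_{n+1}$ which contain event $n+1$ is $\cO(n^{k-h-1})$.
\item[(c)] We have $\E\big(\sum_S1/\min S\big)=\cO(n^{k-h-1})$, where $S$ runs over the occurrences of $F$ in $\cN_n$.
\end{itemize}
\end{pro}

\pf Let $F_j$ consist of the first $j$ events of $F$ and the $k_j$ initial lineages used by them. Set $k_0:=0$, $m_j:=k_j+j$ and $a_j:=k_j-k_{j-1}$. An {\it embedding} is an isomorphism onto an occurrence. Let $\phi_j(n):=\vert\Aut(F_j)\vert\,\E(X_n(F_j))$ be the expected number of embeddings of $F_j$ into $\cN_n$, with $\phi_0(n):=1$. We claim that
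\begin{equation}\label{rec}
\phi_j(n+1)=\left(1-\frac{m_j}{n}\right)^2\phi_j(n)+\frac{2(n-m_{j-1})^{\underline{a_j}}}{n^2}\,\phi_{j-1}(n),\qquad(n\geq m_j).
\end{equation}
The embeddings into $\cN_{n+1}$ which avoid event $n+1$ are the embeddings into $\cN_n$ none of whose $m_j$ external lineages is picked by $\xi_{n+1}$. This gives the first term. In any other embedding, event $n+1$ is the image of the last event of $F_j$. Such an embedding restricts to an embedding of $F_{j-1}$ into $\cN_n$, together with an ordered choice of $a_j$ distinct leaves among the other $n-m_{j-1}$ leaves. These data prescribe where event $n+1$ has to be attached. A prescribed reticulation event has probability $2/n^2$ and gives one embedding. A prescribed branching event has probability $1/n^2$ and gives two. This proves (\ref{rec}).

Now put $P_j(n):=\big((n-1)^{\underline{m_j}}\big)^2\phi_j(n)$. Since $m_j=m_{j-1}+a_j+1$, multiplying (\ref{rec}) by $(n^{\underline{m_j}})^2$ gives
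\begin{equation}\label{rec-P}
P_j(n+1)=P_j(n)+2\big((n-1-m_{j-1})^{\underline{a_j}}\big)^2(n-m_{j-1})^{\underline{a_j}}\,P_{j-1}(n),\qquad(n\geq m_j),
\end{equation}
with $P_0(n)=1$ and $P_j(m_j)=0$ for $j\geq 1$. By induction, $P_j(n)$ is, for $n\geq m_j$, a polynomial with rational coefficients, of degree $3k_j+j$ and with leading coefficient $\prod_{i\leq j}2/(3k_i+i)$. Taking $j=h$ gives (a). Part (b) is then the order of the second term in (\ref{rec}) for $j=h$.

For (c), give each embedding with image $S$ the weight $1/\min S$. The weighted means satisfy (\ref{rec}) and (\ref{rec-P}), except that for $j=1$ the second term is divided by $n+1$. The same induction gives $P_j(n)=\cO(n^{3k_j+j-1})$ for $j\geq 1$.\qed

Second moments reduce to means. Since a union of closed sets is closed, we have for patterns $F$ and $G$
\begin{equation}\label{product}
X_n(F)X_n(G)=\sum_Uc(F,G;U)X_n(U).
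\end{equation}
Here, the finite sum runs over configurations $U$, and $c(F,G;U)$ is the number of pairs of an occurrence of $F$ and an occurrence of $G$ in $U$ whose union is $U$.

Let $d$ and $d'$ be the excesses of $F$ and $G$. Two disjoint closed sets are not joined by any lineage, so in this case $k(U)-h(U)=2-d-d'$. Otherwise, $U$ is a pattern whose graph contains those of $F$ and $G$, so its excess is at least $\max(d,d')$. By Proposition~\ref{pro-mean},
\begin{equation}\label{second}
\E(X_n(F)X_n(G))=\cO\big(n^{1-\max(d,d')}\big),\qquad\text{if}\ d,d'\geq 1.
\end{equation}
Moreover, for all $d$ and $d'$, the covariance of $X_n(F)$ and $X_n(G)$ is a rational function of $n$, and it is $\cO(n)$ by Lemma~\ref{lem-local}. Therefore,
\begin{equation}\label{cov}
\Cov(X_n(F),X_n(G))=\Sigma_{F,G}\,n+\cO(1)
\end{equation}
with a rational number $\Sigma_{F,G}$, which can be computed from (\ref{rec-P}) and (\ref{product}).

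\begin{Rem}
Formula (\ref{lambda}) gives $1/4$ for the cherry, $1/7$ for the trident, and the constants of the means found in \cite{FuLiYu} for height $2$. If $F$ is the trident and $U$ consists of two disjoint tridents, then (\ref{rec-P}) yields $\E(X_n(F))=n/7+1/21+\cO(1/n)$ and $2\E(X_n(U))=n^2/49-25n/273+\cO(1)$. Thus, $\Sigma_{F,F}=1/7-25/273-2/147=24/637$, in agreement with \cite{FuLiYu}.
\end{Rem}

\section{Patterns of Positive Excess}\label{sec-one}

In this section, we prove parts (A) and (B) of Theorem~\ref{thm-main}, Theorem~\ref{thm-switch} and Corollary~\ref{cor-counter}.

\paragraph{Degenerate Limit Laws.} This case follows at once from the previous section.

\medskip
\noindent{\it Proof of Theorem~\ref{thm-main}-(A).} We have $\E(X_n)\sim\lambda n^{1-d}$ by Theorem~\ref{thm-mean} and $\E(X_n^2)=\cO(n^{1-d})$ by (\ref{second}). The claims follow from $(\E(X_n))^2/\E(X_n^2)\leq\PP(X_n>0)\leq\E(X_n)$.\qed

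\paragraph{Compound Poisson Limit Laws.} For an occurrence $S$ in a network $\cN$, let $\cN-S$ be the network obtained by deleting the events of $S$, so that the initial lineages of $S$ become leaves. We start with an exact description of the effect of this operation on the uniform distribution.

\begin{lmm}\label{lem-delete}
Let $G$ be a pattern with $h$ events and $k$ initial lineages. There is a function $\omega$ on networks with $n-h$ leaves such that, for every function $\Psi$ which does not depend on the labels,
\begin{equation}\label{delete}
\E\Big(\sum_S\Psi(\cN_n-S)\Big)=\E\big(\omega(\cN_{n-h})\Psi(\cN_{n-h})\big),
\end{equation}
where $S$ runs over the occurrences of $G$ in $\cN_n$. The function $\omega$ does not depend on the labels and satisfies $\Delta_t\omega=\cO(n^{k-h-1})$ uniformly.
\end{lmm}

\pf Number the initial lineages of $G$ by $1,\ldots,k$ and its external lineages by $1,\ldots,m$. An embedding of $G$ is determined by the images of the external lineages, since the outgoing lineages of an event determine the event and its incoming lineages. By the symmetry of the labels, the left-hand side of (\ref{delete}) equals
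\[
\frac{n^{\underline{m}}}{\vert\Aut(G)\vert\,r_n}\sum_{\cN}\Psi(\cN-S).
\]
This sum is over the networks admitting an embedding which sends the $i$-th external lineage to the leaf $n-m+i$ for all $i$, and $S$ is the image of that embedding.

In $\cN':=\cN-S$, give the label $n-m+i$ to the image of the $i$-th initial lineage. Then $\cN'$ is a labeled network with $n-h$ leaves. The network $\cN$ is encoded bijectively by $\cN'$ and an interlacing of the ranking of $G$ with that of $\cN'$. The only constraint is that, for each $i$, the event of $G$ using the $i$-th initial lineage comes after the event of $\cN'$ from which the leaf $n-m+i$ issues.

Let $\tau(x)\in\{2,\ldots,n-h\}$ be the event from which the leaf $x$ issues. The number of admissible interlacings is a function $w\leq n^h$ of the values of $\tau$ at these $k$ leaves. Using the symmetry of the labels again, together with (\ref{rn}), we obtain (\ref{delete}) with
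\[
\omega(\cN')=\frac{2^h}{\vert\Aut(G)\vert\,\big((n-1)^{\underline{h}}\big)^2}\sum_{x_1,\ldots,x_k}w(\tau(x_1),\ldots,\tau(x_k)),
\]
where the sum is over all $k$-tuples of distinct leaves.

In terms of the code, $\tau(v)$ is the last event touching line $v$. Changing one coordinate changes $\tau(v)$ for at most four lines $v$, and hence changes $\cO(n^{k-1})$ terms of the sum. This gives the bound on $\Delta_t\omega$.\qed

Now fix a finite, non-empty set $\cF$ of patterns of excess $1$ and let $\cG=\cG(\cF)\supseteq\cF$. The graph of a pattern in $\cG$ has exactly one cycle, and every occurrence of a member of $\cF$ in it contains this cycle. So all its events are within bounded distance of one event of the cycle. Since degrees are bounded, $\cG$ is finite. Let $L$ be the largest height in $\cG$.

An occurrence of a member of $\cG$ is called a {\it $\cG$-occurrence}. A {\it cluster} is a $\cG$-occurrence which is not contained in a larger one. Let $Z(\cN)\in{\mathbb N}_0^{\cG}$ be the vector of the numbers of clusters of each type in $\cN$. Write $Z_n=(Z_n(G))_{G\in\cG}:=Z(\cN_n)$, and let ${\bf e}_G$ denote the unit vectors.

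A network is {\it good} if it has no occurrence of a pattern of height at most $2L$ and excess at least $2$. By Theorem~\ref{thm-mean} and (\ref{second}),
\begin{equation}\label{bad}
\E\Big(\Big(1+\sum_{G\in\cG}X_n(G)\Big){\bf 1}\{\cN_n\ \text{is not good}\}\Big)=\cO(n^{-1}).
\end{equation}

\begin{lmm}\label{lem-cluster}
In a good network $\cN$, the clusters are pairwise disjoint and every $\cG$-occurrence $S$ lies in exactly one of them. If this cluster has type $G'$, then $Z(\cN-S)=Z(\cN)-{\bf e}_{G'}$.
\end{lmm}

\pf The union of two intersecting $\cG$-occurrences is closed and connected and has at most $2L$ events. Since $\cN$ is good, it has excess $1$ and is again a $\cG$-occurrence. This proves the first claim.

Let $C$ be the cluster containing $S$. It suffices to show that the $\cG$-occurrences of $\cN-S$ are exactly those of $\cN$ which are not contained in $C$. The latter are disjoint from $C$, so they survive the deletion. Conversely, let $S'$ be a $\cG$-occurrence of $\cN-S$. Then $S\cup S'$ is closed in $\cN$ and contains two disjoint cycles. Since $\cN$ is good, this set is not connected, so no lineage leads from $S'$ to $S$. Hence, $S'$ is closed in $\cN$. It is not contained in $C$, because $C$ has only one cycle.\qed

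The following result is the main step. Let $\cT$ be a finite, possibly empty, set of patterns of excess $0$, with $W_n$ as in the introduction.

\begin{pro}\label{pro-poisson}
The numbers $\nu(G)$ are non-negative. Let $Z=(Z(G))_{G\in\cG}$ be the Poisson vector from the introduction, taken independent of $\cN_n$. If $\Phi:{\mathbb N}_0^{\cG}\times{\mathbb R}^{\cT}\rightarrow[-1,1]$ is $K$-Lipschitz in its second argument, then
\[
\E(\Phi(Z_n,W_n))=\E(\Phi(Z,W_n))+\cO(\varepsilon),\qquad\varepsilon:=n^{-1}+Kn^{-1/2},
\]
uniformly in $\Phi$ and $K\geq 0$.
\end{pro}

\pf We first show that, for all such $\Phi$ and all $G\in\cG$,
\begin{equation}\label{stein}
\E\big(Z_n(G)\Phi(Z_n-{\bf e}_G,W_n)\big)=\nu(G)\E(\Phi(Z_n,W_n))+\cO(\varepsilon),
\end{equation}
where the product on the left is $0$ if $Z_n(G)=0$. For a network $\cN$ of any size, let $W(\cN)$ be the vector of its $\cT$-counts, centered and scaled with our fixed value of $n$. Set $\Psi(\cN):=\Phi(Z(\cN),W(\cN))$. Fix $G\in\cG$, of height $h$. We evaluate both sides of (\ref{delete}).

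{\it The left-hand side.} A connected set which is an occurrence in only one of $\cN_n$ and $\cN_n-S$ contains an event in $S$ or adjacent to $S$. So deleting $S$ changes $W$ by $\cO(n^{-1/2})$. By Lemma~\ref{lem-cluster}, (\ref{bad}) and $\E(X_n(G))=\cO(1)$, the left-hand side equals
\begin{equation}\label{lhs}
\sum_{G'\in\cG}o(G,G')\,\E\big(Z_n(G')\Phi(Z_n-{\bf e}_{G'},W_n)\big)+\cO(\varepsilon).
\end{equation}

{\it The right-hand side.} Here, all functions are evaluated at $\cN_{n-h}$. Taking the constant function $1$ in (\ref{delete}) shows that $\E(\omega)=\E(X_n(G))=\lambda(G)+\cO(n^{-1})$. Also, $\Delta_t\omega=\cO(n^{-1})$, since $k(G)=h$.

If resampling $\xi_t$ changes the cluster counts, then some $\cG$-occurrence for one of the two codes is not an occurrence of the same pattern for the other. By symmetry and Lemma~\ref{lem-local}, the sum over $t$ of the probabilities of this event is at most
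\[
2\sum_{G'\in\cG}\E\sum_{S}\Big(h(G')+\sum_{\min S<t\leq n}\frac{2m(G')}{t-1}\Big)\leq 2\sum_{G'\in\cG}\E\sum_S\Big(h(G')+\frac{2m(G')n}{\min S}\Big),
\]
where $S$ runs over the occurrences of $G'$. This is $\cO(1)$ by Proposition~\ref{pro-mean}-(a) and (c). Since $\Delta_tW=\cO(n^{-1/2})$, we get $\sum_t\E\vert\Delta_t\Psi\vert=\cO(1+K\sqrt{n})$. So (\ref{ES}) gives $\Cov(\omega,\Psi)=\cO(\varepsilon)$.

Next, consider the $h$ steps leading from $\cN_{n-h}$ to $\cN_n$. Each of them changes $W$ by $\cO(n^{-1/2})$. It destroys a given $\cG$-occurrence with conditional probability $\cO(n^{-1})$, and the expected number of these is bounded. It creates a $\cG$-occurrence with probability $\cO(n^{-1})$, by Proposition~\ref{pro-mean}-(b). Thus, $\E(\Psi(\cN_{n-h}))=\E(\Psi(\cN_n))+\cO(\varepsilon)$, and the right-hand side of (\ref{delete}) equals
\begin{equation}\label{rhs}
\lambda(G)\E(\Phi(Z_n,W_n))+\cO(\varepsilon).
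\end{equation}

Equate (\ref{lhs}) and (\ref{rhs}) for all $G\in\cG$, insert (\ref{nu}), and invert the triangular matrix $(o(G,G'))$. This gives (\ref{stein}). The choice $\Phi=1$ shows that $\E(Z_n(G))\rightarrow\nu(G)$, so $\nu(G)\geq 0$.

We finish with the Stein--Chen method (see \cite{BaHoJa}), applied to one coordinate at a time. Fix $G$ and write $\nu=\nu(G)$. For a bounded function $u$ on ${\mathbb N}_0$, put
\[
\hat{u}(z):=-\sum_{j>z}\frac{z!\,\nu^{j-z-1}}{j!}\big(u(j)-\E(u(Z(G)))\big).
\]
The map $u\mapsto\hat{u}$ is linear, $\Vert\hat{u}\Vert_{\infty}\leq 2\exp(\nu)\Vert u\Vert_{\infty}$, and
\[
\nu\hat{u}(z)-z\hat{u}(z-1)=u(z)-\E(u(Z(G))),\qquad(z\geq 0).
\]
Apply this map to $\Phi$ as a function of the coordinate $G$, with all other arguments fixed. The resulting function is bounded by $2\exp(\nu)$ and is $2\exp(\nu)K$-Lipschitz in its second argument, so it satisfies (\ref{stein}). Hence, replacing $Z_n(G)$ by $Z(G)$ changes $\E(\Phi(Z_n,W_n))$ by $\cO(\varepsilon)$. After averaging over $Z(G)$, we again have a function which satisfies the assumptions on $\Phi$. Repeating the argument for the other coordinates completes the proof.\qed

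\noindent{\it Proof of Theorem~\ref{thm-main}-(B).} Proposition~\ref{pro-poisson} with $K=0$ gives $d_{\rm TV}(Z_n,Z)=\cO(n^{-1})$. If $\cN_n$ is good, then by Lemma~\ref{lem-cluster},
\begin{equation}\label{decomp}
X_n(F)=\sum_{G\in\cG}o(F,G)Z_n(G),\qquad(F\in\cF).
\end{equation}
With (\ref{bad}), this proves the total variation bound. The mean of $X$ is $\lambda$ by (\ref{nu}).

Write $X=\sum_Go(G)Z(G)$ with $o(G):=\sum_{F\in\cF}o(F,G)\geq 1$. If no pattern of excess $1$ contains two different occurrences of members of $\cF$, then $o(G)=1$ for all $G$, and $X$ is Poisson. Suppose that some pattern of excess $1$ contains two such occurrences. Both contain its cycle, so their union is a pattern $G\in\cG$ with $o(G)\geq 2$. Choose $G$ of maximal height among the members of $\cG$ with $o(G)\geq 2$. Then $G$ occurs in no other member of $\cG$, and (\ref{nu}) gives $\nu(G)=\lambda(G)>0$. Hence, $\Var(X)>\E(X)$ and $X$ is not Poisson.\qed

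\begin{Rem}\label{rem-sharp}
The bound in (B) is not $o(n^{-1})$ for cherries. Indeed, let $p_n(j)$ be the probability of having $j$ cherries. One step of the forward construction gives
\[
p_{n+1}(0)-p_n(0)=-\frac{1}{n}p_n(0)+\frac{4n-6}{n^2}p_n(1)+\frac{8}{n^2}p_n(2).
\]
If $p_n(j)$ were within $o(n^{-1})$ of its limit for $j=0,1,2$, the right-hand side would be asymptotic to $-\frac54\exp(-1/4)n^{-2}$. Summation would give $p_n(0)-\exp(-1/4)\sim\frac54\exp(-1/4)n^{-1}$, a contradiction.
\end{Rem}

\paragraph{Poisson Limit Laws.} We now decide when the limit law of a single pattern is Poisson.

\medskip
\noindent{\it Proof of Theorem~\ref{thm-switch}.} By Theorem~\ref{thm-main}-(B), we must show that $F$ has a switch if and only if some pattern of excess $1$ contains two different occurrences of $F$.

Let $e$ be a switch. Cutting its non-initial incoming lineage splits $F$ into a part $Q\ni e$ of excess $1$ and a part $R$ of excess $0$. By (iii), $Q$ has an automorphism which exchanges the two incoming lineages of $e$. Attach a copy $R'$ of $R$ to the initial incoming lineage of $e$, in the same way as $R$ is attached to the other one. Rank each event of $R'$ immediately after its twin in $R$. The resulting pattern has excess $1$, and both $Q\cup R$ and $Q\cup R'$ are occurrences of $F$ in it.

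Conversely, let $S_1\neq S_2$ be occurrences of $F$ in a pattern of excess $1$, and let $\pi:S_1\rightarrow S_2$ be an isomorphism. Choose a maximal set $D\subseteq S_1\cap S_2$ which is closed and connected, contains the cycle, and satisfies $\pi(D)=D$. Such sets exist: the smallest closed set containing the cycle is one. Since $\pi$ preserves the ranking, it fixes every event of $D$. Also, $D\neq S_1$, because $S_1\neq S_2$.

Let $A_i$ be the set of events in $S_i\setminus D$ which have an outgoing lineage entering $D$. Then $A_1\neq\emptyset$ and $\pi(A_1)=A_2$. If $A_1=A_2$, the smallest closed set containing $D\cup A_1$ would contradict the maximality of $D$. So there is an event $f\in A_1\setminus A_2$, and this event is not in $S_2$. Let $x$ be a lineage from $f$ to an event $e\in D$. We show that $e$ is a switch of $S_1$.

The lineage $x$ is initial in $S_2$ but not in $S_1$. Thus, $x':=\pi(x)$ is an incoming lineage of $e$ different from $x$. So $e$ is a reticulation event and $\pi(x')=x$, which shows that $x'$ is initial in $S_1$. This is (i). Next, $x$ is not on the cycle, since $f\notin D$. Cutting it therefore disconnects $S_1$, and the part containing $e$ contains $D$. This is (ii).

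Finally, $\pi$ exchanges the side lineages of $e$. Suppose that one of them enters an event $e'$. Then $e'\in D$ is fixed by $\pi$, so the other one enters $e'$ too. Thus, $e$ and $e'$ form the cycle, and $\pi$ exchanges the side lineages of $e'$. If these were not external, the same argument would produce a second cycle. This is (iii).\qed

\noindent{\it Proof of Corollary~\ref{cor-counter}.} If $e$ is a switch, the part $Q$ above has at least two events and $R$ has at least one. So patterns of height at most $2$ have no switch. For height $3$, the part $R$ is a single reticulation event $f$, which is joined to $e$ by a side lineage or by its middle lineage. The last event is either a branching event on the middle lineage of $e$ or a reticulation event on its two side lineages. This gives four patterns $F$. In each case, removing the last event leaves a normal pattern, so Conjecture~\ref{conj}-(a) predicts a Poisson law, contrary to Theorem~\ref{thm-switch}. All other patterns of height at most $3$ behave as conjectured, by Theorems~\ref{thm-main} and~\ref{thm-switch}.

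For each of the four patterns, $\cG=\{F,G\}$, where $G$ has a second copy of $f$ above $e$, as in Figure~\ref{fig}-(c). We have $o(F,G)=2$, and $(k_j)_j$ equals $(2,3,3)$ for $F$ and $(2,4,4,4)$ for $G$. Hence,
\[
\lambda(F)=\frac{2}{231\,\vert\Aut(F)\vert},\qquad\nu(G)=\lambda(G)=\frac{1}{1470\,\vert\Aut(G)\vert},\qquad\nu(F)=\lambda(F)-2\lambda(G).
\]
The limit is $Z(F)+2Z(G)$, with the means listed in Table~\ref{tab}. The first row is the pattern from Figure~\ref{fig}-(b).\qed

\begin{table}[!h]
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
lineage from $f$ to $e$ & last event & $\vert\Aut(F)\vert$ & $\vert\Aut(G)\vert$ & $\nu(F)$ & $\nu(G)$\\ \hline\hline
side & branching & $2$ & $2$ & $59/16170$ & $1/2940$\\
middle & branching & $4$ & $8$ & $43/21560$ & $1/11760$\\
side & reticulation & $1$ & $1$ & $59/8085$ & $1/1470$\\
middle & reticulation & $2$ & $4$ & $43/10780$ & $1/5880$
\end{tabular}
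\end{center}
\vspace*{-.2cm}
\caption{The four patterns of height $3$ whose limit law is neither normal, Poisson nor degenerate.}\label{tab}
\end{table}

\begin{Rem}
The four patterns have only one ranking each, so they are counterexamples whether or not ranks are taken into account. Part (b) of Conjecture~\ref{conj} fails as well. To see this, replace the last event in Figure~\ref{fig}-(b) by a reticulation event joining the middle lineage of $e$ to one lineage of a cherry. The event $e$ is still a switch.
\end{Rem}

\section{Patterns of Excess 0}\label{sec-zero}

In this section, we prove Theorem~\ref{thm-main}-(C) and Theorem~\ref{thm-joint}. Fix a finite, non-empty set $\cT$ of patterns of excess $0$, and let $H$ be their largest height. These patterns consist of reticulation events only. Fix real numbers $\alpha(F)$, not all zero, and set
\[
Y_n:=\sum_{F\in\cT}\alpha(F)X_n(F).
\]
By (\ref{cov}), $\Var(Y_n)=\sigma_{\alpha}^2n+\cO(1)$, where $\sigma_{\alpha}^2:=\sum_{F,G\in\cT}\alpha(F)\alpha(G)\Sigma_{F,G}$.

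\paragraph{Positivity of the Variance.} We exhibit linearly many independent coin flips inside $Y_n$.

\begin{lmm}\label{lem-coins}
Let $F\in\cT$ have minimal height subject to $\alpha(F)\neq 0$. On an extended probability space, there are a $\sigma$-field ${\mathcal A}$ and ${\mathcal A}$-measurable random variables $Y'_n$ and $M_n$ such that, given ${\mathcal A}$, the variable $Y_n$ is distributed as
\[
Y_n'+\alpha(F)\,{\rm Bin}(M_n,1/2).
\]
Moreover, $\PP(M_n\leq cn)=\cO(n^{-1})$ for some $c>0$. In particular, $\sigma_{\alpha}^2>0$.
\end{lmm}

\pf A {\it tail} is a sequence of $H+1$ reticulation events. The first is attached to a given lineage and a new initial lineage. Each of the others is attached to the middle lineage of its predecessor and a new initial lineage.

We enlarge $F$ as follows. For each initial lineage $x$ of $F$, add a reticulation event $p_x$ which uses two new initial lineages and has $x$ as a side lineage. Attach a tail to the other side lineage of $p_x$. Rank all these events before those of $F$, in a fixed admissible order. Let $p$ be one of the events $p_x$ and let $e$ be the last event of $F$. Finally, add one more tail, ranked last, with first event $g$. Attach it to the middle lineage of $e$ to obtain a pattern $F^0$, or to the middle lineage of $p$ to obtain a pattern $F^1$. These two patterns are non-isomorphic and have excess $0$.

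Color each of the indices $2,\ldots,n$ red with probability $1/2$, independently of each other and of the code. A {\it site} is an occurrence of $F^0$ or $F^1$ whose events are all red and which has no red neighbor outside itself. Its {\it state} is $0$ or $1$ accordingly. Sites are components of the subgraph induced by the red events, so they are pairwise disjoint. Let $M_n$ be their number.

Within a site, the events $e$, $p$ and $g$ are identified by their ranks. The middle lineages of $e$ and $p$ lie on the lines $e$ and $p$, and $g$ is the only later event which touches one of these lines. To {\it flip} the site, replace the entry $e$ of $\xi_g$ by $p$, or vice versa. This changes the state of the site and changes no lineage incident with an event outside it. So, for fixed colors, flips preserve the set of sites, and flips at different sites commute. Let ${\mathcal A}$ be generated by the colors and by the orbit of the code under flips. Since all codes are equally likely, the states are independent fair bits given ${\mathcal A}$.

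We claim that flipping a site from $0$ to $1$ increases $Y_n$ by exactly $\alpha(F)$. Let $S$ be a connected set of at most $H$ events which is closed before or after the flip. Because of the tails, $S$ contains neither $g$ nor any $p_x$. If $e\notin S$, then $S$ is not affected by the flip. If $e\in S$, then $S$ is closed only in state $1$. It then lies inside the copy of $F$, because the events $p_x$ are the only neighbors of this copy. By the minimality of the height of $F$, such a set contributes to $Y_n$ only if it is the whole copy, and this copy is indeed an occurrence in state $1$. This proves the claim, and with it the stated conditional law.

It remains to bound $M_n$. Given the code, each occurrence of $F^0$ or $F^1$ is a site with probability at least $2^{-6h(F^0)}$. There are $\cO(n)$ of these occurrences, and the corresponding indicators are each independent of all but $\cO(1)$ of the others. So the conditional mean of $M_n$ is at least $2^{-6h(F^0)}X_n(F^0)$ and its conditional variance is $\cO(n)$. Moreover, $X_n(F^0)$ has mean asymptotic to $\lambda(F^0)n$ and variance $\cO(n)$. Two applications of Chebyshev's inequality give $\PP(M_n\leq cn)=\cO(n^{-1})$ for a small $c>0$.

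Finally, $\Var(Y_n)\geq\alpha(F)^2\E(M_n)/4$, so $\sigma_{\alpha}^2>0$.\qed

\paragraph{Normal Limit Laws.} We use the following consequence of Theorem~4.2 in \cite{LaPe}. Let $\xi=(\xi_j)_{j\in I}$ be a finite family of independent variables with an independent copy $\xi'$. For $A\subseteq I$, let $\xi^A$ be $\xi$ with the coordinates in $A$ taken from $\xi'$. For a function $Y$ and $j\notin A$, put
\[
\Delta_j^AY:=Y(\xi^A)-Y(\xi^{A\cup\{j\}}),\qquad\kappa_A:=\frac{1}{\binom{\vert I\vert}{\vert A\vert}(\vert I\vert-\vert A\vert)}.
\]
Note that $\sum_{A\not\ni j}\kappa_A=1$ for every $j$. Define
\[
J:=\frac12\sum_{j\in I}\sum_{A\not\ni j}\kappa_A\,\Delta_jY\,\Delta_j^AY,\qquad J':=\frac12\sum_{j\in I}\sum_{A\not\ni j}\kappa_A\,\Delta_jY\,\vert\Delta_j^AY\vert.
\]

\begin{lmm}[Lachi\`eze-Rey and Peccati; \cite{LaPe}]\label{lem-LP}
If $s^2:=\Var(Y)>0$ and $\vert\Delta_jY\vert\leq C$ for all $j$, then
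\[
\sup_{x\in{\mathbb R}}\left\vert\PP\left(\frac{Y-\E(Y)}{s}\leq x\right)-\PP(N(0,1)\leq x)\right\vert\leq\frac{\sqrt{\Var(J)}+\sqrt{\Var(J')}}{s^2}+\frac{C^3\vert I\vert}{2s^3}.
\]
\end{lmm}

To estimate these variances, take four independent copies of the code. Let $\Gamma$ be the graph on $\{1,\ldots,n\}$ in which each $t$ is adjacent to itself and to the entries $U_t$ and $V_t$ of all four copies. Let $B_R(i)$ be the ball of radius $R$ around $i$ in $\Gamma$.

\begin{lmm}\label{lem-balls}
For fixed $R\geq 1$, we have $\sum_{i=1}^{n}\E(\vert B_R(i)\vert^2)=\cO(n)$.
\end{lmm}

\pf Let $\deg(v)$ be the number of neighbors of $v$, including $v$, and put $\ell:=2R$. The sum $\sum_i\vert B_R(i)\vert^2$ is at most the number of walks $(v_0,\ldots,v_{\ell})$ in $\Gamma$. This number is at most $\sum_v\deg(v)^{\ell}$, an inequality of Fiol and Garriga \cite{FiGa} for which we include a short proof. Give each walk the weight $\prod_{i=1}^{\ell-1}\deg(v_i)^{-1}$. For $1\leq i\leq\ell-1$, the walks with $v_i=v$ have total weight $\deg(v)$. The inequality follows by summing
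\[
\prod_{i=1}^{\ell-1}\deg(v_i)\leq\frac{1}{\ell-1}\sum_{i=1}^{\ell-1}\deg(v_i)^{\ell-1}
\]
against these weights.

Now, $\deg(v)$ is at most $9$ plus a sum of independent Bernoulli variables with total mean at most $8\sum_{v<t\leq n}1/(t-1)\leq 8(1+\log(n/v))$. The $r$-th factorial moment of such a sum is at most the $r$-th power of its mean. Thus, $\E(\deg(v)^{\ell})=\cO((1+\log(n/v))^{\ell})$, and the sum of these bounds over $v\leq n$ is $\cO(n)$.\qed

\begin{pro}\label{pro-normal}
With $\lambda_{\alpha}:=\sum_{F\in\cT}\alpha(F)\lambda(F)$, we have
\[
\sup_{x\in{\mathbb R}}\left\vert\PP\left(\frac{Y_n-\lambda_{\alpha}n}{\sigma_{\alpha}\sqrt{n}}\leq x\right)-\PP(N(0,1)\leq x)\right\vert=\cO(n^{-1/2}).
\]
\end{pro}

\pf We apply Lemma~\ref{lem-LP} to $Y=Y_n$. By Lemma~\ref{lem-local}, we can take for $C$ a constant, and by Lemma~\ref{lem-coins}, $s^2=\Theta(n)$. We will show that $\Var(J)$ and $\Var(J')$ are $\cO(n)$.

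Both $J$ and $J'$ are functions of the independent pairs $(\xi_i,\xi_i')$. Let $\Gamma$ be built from $\xi$, $\xi'$ and two further copies, which will be used for resampling these pairs. Call a code {\it mixed} if each of its coordinates is taken from one of the four copies. Write $Y=\sum_SY_S$, where $S$ runs over the subsets of $\{2,\ldots,n\}$, and $Y_S$ equals $\alpha(F)$ if $S$ is an occurrence of some $F\in\cT$ and $0$ otherwise.

In a mixed code, two events which touch a common line are at distance at most $2$ in $\Gamma$. This has two consequences. First, if $Y_S\neq 0$ for some mixed code, then $S$ has diameter at most $2H$ in $\Gamma$. Second, by the description of closed sets in the proof of Lemma~\ref{lem-local}, the restriction of $Y_S$ to mixed codes depends only on the coordinates within distance $2$ of $S$.

Set $R:=2H+4$. If $j\notin B_R(i)$, then none of these restrictions depends on both coordinates $i$ and $j$. So resampling $(\xi_i,\xi_i')$ changes neither $\Delta_jY$ nor any $\Delta_j^AY$. It therefore changes $J$ and $J'$ by at most $C^2\vert B_R(i)\vert$. The Efron--Stein inequality and Lemma~\ref{lem-balls} now give $\Var(J),\Var(J')=\cO(n)$.

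This proves the claimed bound with the exact mean and variance of $Y_n$. These differ from $\lambda_{\alpha}n$ and $\sigma_{\alpha}^2n$ by $\cO(1)$, so replacing them costs $\cO(n^{-1/2})$.\qed

\noindent{\it Proof of Theorem~\ref{thm-main}-(C).} Take $\cT=\cF$ and $\alpha=1$, so that $Y_n=X_n$. The statement about the variance follows from (\ref{cov}) and Lemma~\ref{lem-coins}, and the upper bound on the rate is Proposition~\ref{pro-normal}. By Chebyshev's inequality, $X_n$ takes one of $\cO(\sqrt{n})$ integer values with probability at least $1/2$. So it has an atom of mass at least a constant times $n^{-1/2}$. Since the normal law is continuous, this gives the lower bound.

For (\ref{llt}), we use a standard smoothing argument; compare \cite{RoRo}. Consecutive probabilities of ${\rm Bin}(M,1/2)$ differ by $\cO(1/(M+1))$. By Lemma~\ref{lem-coins}, it follows that
\[
\PP(X_n=j+1)-\PP(X_n=j)=\cO(n^{-1})
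\]
uniformly in $j$. Let $\varphi_n$ be the density of $N(\lambda n,\sigma^2n)$, whose derivative is $\cO(n^{-1})$. For every integer $r\geq 1$, Proposition~\ref{pro-normal} gives
\[
\PP(X_n=j)=\frac1r\,\PP(j\leq X_n<j+r)+\cO\Big(\frac{r}{n}\Big)=\varphi_n(j)+\cO\Big(\frac{r}{n}+\frac{1}{r\sqrt{n}}\Big).
\]
Choose $r=\lceil n^{1/4}\rceil$.\qed

\noindent{\it Proof of Theorem~\ref{thm-joint}.} The matrix $\Sigma=(\Sigma_{F,G})_{F,G\in\cT}$ is rational by (\ref{cov}) and positive definite by Lemma~\ref{lem-coins}. Proposition~\ref{pro-normal} and the Cram\'er--Wold device give $W_n\stackrel{d}{\longrightarrow}N({\bf 0},\Sigma)$. By Proposition~\ref{pro-poisson}, the pair $(Z_n,W_n)$ then converges in distribution to $(Z,N({\bf 0},\Sigma))$ with independent components. The claim follows from (\ref{decomp}) and (\ref{bad}).\qed

\section{Conclusion}\label{sec-con}

We have determined the limit law of every fixed fringe pattern in a random ranked tree-child network. The division into frequent, sporadic and absent patterns predicted in \cite{FuLiYu} is correct, and it corresponds to having no cycle, one cycle, or several cycles. What has to be changed is the law in the sporadic case. The cycles appear as Poisson events, but one cycle can be shared by several occurrences of the same pattern. This first happens at height $3$, which is why it is not visible in the cases studied before.

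Disregarding ranks can create further sharing. For example, attach a reticulation event to each lineage of a cherry, and let exactly one of the two remaining incoming lineages come from another reticulation event. No ranking of this pattern has a switch, so each has a Poisson limit. However, the sum of their counts does not, by the criterion in Theorem~\ref{thm-main}-(B): a copy of the last-mentioned event can be added on the other side.

Some questions remain. We do not expect the error term in (\ref{llt}) to be optimal; the natural guess is $\cO(n^{-1})$. Also, our constants depend on the pattern, and it would be interesting to know how fast the height may grow with $n$ before the three limit laws cease to apply. Finally, our arguments rely on the independence of the steps of the forward construction. They therefore do not address the corresponding problem for unranked tree-child networks, which was also raised in \cite{FuLiYu}.

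\end{document}
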